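\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\title[The optimal non-uniform Caccetta--H\"aggkvist bound]{The optimal constant in the non-uniform Caccetta--H\"aggkvist bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Berger, Chudnovsky, Guo and Zerbib proved that a digraph $D$ without sinks has directed girth $dgirth(D)\le 2\sum_v \frac{1}{\deg^+(v)+1}$. They asked whether $dgirth(D)\le\lceil \log_2 e\cdot\sum_v\frac1{\deg^+(v)}\rceil$, where the constant $\log_2e$ would be optimal. We show that the answer is positive, and in fact that $dgirth(D)\le\lceil\sum_v\log_2(1+\frac1{\deg^+(v)})\rceil$. When the girth exceeds an absolute constant we remove the ceiling, and show that equality then holds only for balanced blow-ups of a directed cycle by transitive tournaments. The same proofs bound the spectral radius of a digraph in terms of its order and girth.
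\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $dgirth(D)$ denote the \emph{directed girth} of a digraph $D$, that is, the number of edges in a shortest directed cycle. Digraphs in this paper are finite and have no loops or parallel edges, but may have digons. The Caccetta--H\"aggkvist conjecture \cite{CH} (CHC) asserts that a digraph with $n$ vertices and minimum out-degree $r\ge1$ satisfies
\[dgirth(D)\le\lceil n/r\rceil .\]
Chv\'atal and Szemer\'edi \cite{CS} proved this up to an additive constant, which Shen \cite{Shen02} lowered to $73$.

When the out-degrees vary, one would like each vertex to be charged according to its own degree. For a digraph with no \emph{sink} (vertex of out-degree $0$), put
\[\psi(D):=\sum_{v\in V(D)}\frac1{\deg^+(v)},\qquad \varphi(D):=\sum_{v\in V(D)}\frac1{\deg^+(v)+1}.\]
Seymour proposed $dgirth(D)\le\lceil\psi(D)\rceil$ as a possible strengthening of the CHC. Hompe refuted it with the following construction (see \cite[Section 2]{ABCGZ}).

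\begin{example}\label{ex:hompe}
A \emph{transitive blow-up} of the directed cycle $C_g$ consists of $g$ non-empty transitive tournaments, called \emph{blocks}, arranged cyclically, together with all edges from each block to the next. If all blocks have $k$ vertices we denote it by $C_g[T_k]$. This digraph has directed girth $g$, and the out-degrees in each block are $k,\dots,2k-1$. Hence $\psi(C_g[T_k])\to g\ln2$ as $k\to\infty$.
\end{example}

Aharoni, Berger, Chudnovsky, Guo and Zerbib showed that Seymour's inequality holds up to a factor of $2$, and asked whether Hompe's example gives the right factor.

\begin{theorem}[\cite{ABCGZ}]\label{thm:old}
Every digraph $D$ without sinks satisfies $dgirth(D)\le2\varphi(D)$.
\end{theorem}

\begin{question}[{\cite[Question 2.1]{ABCGZ}}]\label{q:main}
Does $dgirth(D)\le\lceil\log_2e\cdot\psi(D)\rceil$ always hold?
\end{question}

To our knowledge the factor $2$ has not been improved. Other bounds that allow unequal degrees, such as Shen's \cite{Shen00} and its rainbow analogue by Hompe and Huynh \cite{HH}, measure the total shortfall of the degrees from a fixed value $r$. The recent rainbow bound $n/r+5000$ of Hao, Lei, Liu and Xu \cite{HLLX} concerns the uniform case.

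We answer Question~\ref{q:main} by means of a third function,
\[\lambda(D):=\sum_{v\in V(D)}\log_2\Big(1+\frac1{\deg^+(v)}\Big).\]
Comparing term by term gives $\lambda(D)<\log_2e\cdot\psi(D)$ and $\lambda(D)\le2\varphi(D)$. Moreover, $\lambda(C_g[T_k])=g$ for every $k$.

\begin{theorem}\label{thm:main}
Every digraph $D$ without sinks satisfies
\[dgirth(D)\le\lceil\lambda(D)\rceil\le\lceil\log_2e\cdot\psi(D)\rceil .\]
\end{theorem}

By Example~\ref{ex:hompe} the constant $\log_2 e$ cannot be lowered. The proof, which is short, is in Section~\ref{sec:walks}. In Sections~\ref{sec:layers} and~\ref{sec:exact} we show that for large girth Hompe's example is exactly optimal.

\begin{theorem}\label{thm:exact}
There is an absolute constant $g_0$ such that every digraph $D$ without sinks and with $dgirth(D)=g\ge g_0$ satisfies
\[dgirth(D)\le\lambda(D).\]
Equality holds if and only if $D=C_g[T_k]$ for some $k$.
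\end{theorem}

Some lower bound on the girth is needed here. The complete digraph on three vertices has $\lambda<2$, and the regular tournament on five vertices has $\lambda<3$. Our proof gives a large $g_0$, which we have not computed, and we leave the following open.

\begin{conjecture}
Theorem~\ref{thm:exact} holds with $g_0=4$.
\end{conjecture}

Both theorems are special cases of statements about vertex weights. Constant weights yield bounds on the spectral radius $\rho(D)$ of the adjacency matrix.

\begin{theorem}\label{thm:spectral}
If $D$ has $n$ vertices and finite directed girth $g$, then $\rho(D)\le(2^{(g-1)/(n-1)}-1)^{-1}$. If $g\ge g_0$, then $\rho(D)\le(2^{g/n}-1)^{-1}$, with equality if and only if $D=C_g[T_k]$ for some $k$.
\end{theorem}

The use of distance layers in this problem goes back to \cite{CS}. The proof of Theorem~\ref{thm:exact} is a stability argument, in which weights are optimized in the manner of Motzkin and Straus \cite{MS} and a weighted form of Parry's Markov chain \cite{Parry} is used. Beyond elementary probability we rely only on Perron--Frobenius theory \cite[Chapter 8]{HJ}.

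\section{Non-uniform out-degrees and acyclic walks}\label{sec:walks}

From now on all walks, paths and cycles are directed. Let $D=(V,E)$ be a digraph with vertex weights $w_v\ge0$. For $U\subseteq V$ write
\[w(U):=\sum_{v\in U}w_v,\qquad w^U:=\prod_{v\in U}w_v,\qquad q(U):=\prod_{v\in U}(1+w_v)=\sum_{S\subseteq U}w^S.\]
For a sequence of vertices $P=v_1\dots v_m$ let $w^P:=w_{v_1}\cdots w_{v_m}$. The \emph{total weight} of a family of sets or walks $P$ is the sum of the products $w^P$.

Let $A_w$ be the matrix whose $(u,v)$ entry is $w_v$ if $uv\in E$, and $0$ otherwise. Call $w$ \emph{heavy} if $A_w$ has spectral radius at least $1$. By Perron--Frobenius theory, this holds if and only if some non-zero vector $x\ge0$ satisfies
\begin{equation}\label{eq:heavy}
x_u\le\sum_{v\in N^+(u)}w_vx_v\qquad\text{for all }u\in V.
\end{equation}

\begin{theorem}\label{thm:weighted}
If $dgirth(D)\ge g\ge2$ and $w$ is heavy, then $q(V\setminus\{u\})\ge2^{g-1}$ for some vertex $u$.
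\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} based on Theorem~\ref{thm:weighted}]
The weights $w_v=1/\deg^+(v)$ are heavy, because $x_v=\deg^+(v)$ satisfies \eqref{eq:heavy} with equality. Therefore $dgirth(D)-1<\log_2q(V)=\lambda(D)$.
\end{proof}

Call a walk $v_1\dots v_m$ \emph{acyclic} if there is no edge $v_jv_i$ with $i<j$. Its vertices are distinct, since $v_i=v_j$ with $i<j$ would make $v_{j-1}v_i$ a loop or a forbidden edge. Also, \emph{an acyclic walk is determined by its vertex set}: $v_i$ is the only vertex of $\{v_i,\dots,v_m\}$ with no in-neighbor in this set. For a vertex $u$ define:
\begin{itemize}
\item $\xi(u)$, the sum of $w^P$ over all sequences $P$, possibly empty, such that $uP$ is an acyclic walk;
\item $Z(u)$, the total weight of the acyclic walks that start in $N^+(u)$ and meet $N^-(u)$.
\end{itemize}
Note that $1\le\xi(u)\le q(V)$. The following two claims hold for arbitrary non-negative weights.

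\begin{claim}\label{cl:identity}
For every $u$ we have $\sum_{v\in N^+(u)}w_v\xi(v)=\xi(u)-1+Z(u)$.
\end{claim}

\begin{claim}\label{cl:count}
If $dgirth(D)\ge g\ge 2$, then $Z(u)\le4^{-(g-1)}q(V\setminus\{u\})^2$ for every $u$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:weighted} based on the claims]
Take $x$ as in \eqref{eq:heavy}. Let $u$ maximize $x_u/\xi(u)$, and let $\theta>0$ be the maximum. By Claim~\ref{cl:identity},
\[\theta\xi(u)=x_u\le\theta\sum_{v\in N^+(u)}w_v\xi(v)=\theta\big(\xi(u)-1+Z(u)\big).\]
So $Z(u)\ge1$, and Claim~\ref{cl:count} gives the result.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:identity}]
The left-hand side is the total weight of the acyclic walks $P$ that start in $N^+(u)$. For such $P$, the walk $uP$ is acyclic exactly when $P$ avoids $N^-(u)$. The walks avoiding $N^-(u)$ thus contribute $\xi(u)-1$, and the others contribute $Z(u)$.
\end{proof}

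A \emph{layering} of a digraph is an ordered partition $(L_1,\dots,L_k)$ of its vertices, with empty parts allowed, such that no edge goes from $L_j$ to $L_{j'}$ with $j'\ge j+2$. A walk from $L_j$ to a higher layer meets all the layers in between. When $dgirth(D)\ge g$, each vertex $u$ defines a layering $\cL(u)=(L_1,\dots,L_{g-1})$. For $j\le g-2$ the layer $L_j$ consists of the vertices at distance $j$ from $u$, and $L_{g-1}$ consists of all the remaining vertices, including $u$. We have $N^+(u)\subseteq L_1$ and, by the girth assumption, $N^-(u)\subseteq L_{g-1}$.

\begin{proof}[Proof of Claim~\ref{cl:count}]
A walk counted by $Z(u)$ meets every layer of $\cL(u)$. It does not contain $u$, since it is acyclic and starts at an out-neighbor of $u$. As the walk is determined by its vertex set, and $t-1\le t^2/4$ for all $t$, we get
\[Z(u)\le\prod_{j=1}^{g-1}\big(q(L_j\setminus\{u\})-1\big)\le4^{-(g-1)}q(V\setminus\{u\})^2.\qedhere\]
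\end{proof}

\section{Layerings with many acyclic walks}\label{sec:layers}

We next show that the count in Claim~\ref{cl:count} can be nearly tight only if the layers resemble the blocks of Example~\ref{ex:hompe}. Below, $c$ and $C$ denote positive absolute constants, whose values may change from one occurrence to the next.

Let $(L_1,\dots,L_k)$ be a layering of a weighted digraph $H$. A \emph{gap at $j$} is a pair $\{a,b\}$ with $a\in L_j$, $b\in L_{j+1}$ and $ab\notin E(H)$. Put
\[\eps_j:=(q(L_j)-2)^2+(\text{total weight of the gaps at }j).\]
Given a set $X\subseteq L_k$, a \emph{flaw} is a gap, a pair of non-adjacent vertices in the same layer, or a singleton contained in $L_k\setminus X$. Let $\Delta_0$ be the total weight of the flaws, and let
\[\Delta:=\Delta_0+\sum_{j=1}^k(q(L_j)-2)^2.\]

\begin{lemma}\label{lem:stab}
\textup{(a)} Suppose that $q(V(H))\le2^{k+1}$, and that the acyclic walks starting in $L_1$ and meeting $L_k$ have total weight $Z\ge1/2$. Then $q(L_j)\le31$ for all $j$, and $\sum_j\eps_j\le C$.

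\textup{(b)} Suppose that $q(V(H))\le2^k$, and that the acyclic walks starting in $L_1$ and ending in $X$ have total weight $Z\ge1/2$. Then $Z\le e^{-c\Delta}$.
\end{lemma}

\begin{proof}
Write $q_j=q(L_j)$. The walks in question meet all layers, so $q_j>1$. Choose non-empty sets $S_j\subseteq L_j$ independently, with $\mathbb P(S_j=T)=w^T/(q_j-1)$. Let $p$ be the probability that $\bigcup_jS_j$ is the vertex set of one of these walks. Then
\begin{equation}\label{eq:Zp}
Z=p\prod_j(q_j-1)=p\cdot4^{-k}q(V(H))^2\prod_j\big(1-(1-2/q_j)^2\big).
\end{equation}
In both cases the last product is at least $1/8$, which forces $1.03\le q_j\le31$. Hence this product is at most $\exp(-c\sum_j(q_j-2)^2)$. Also $\mathbb P(S_j=T)\ge w^T/30$ for non-empty $T\subseteq L_j$, and $\mathbb P(|S_j|=1)\ge(\ln q_j)/30\ge c$.

Consider the following events:
\begin{enumerate}
\item[(i)] $S_j=\{a\}$ and $S_{j+1}=\{b\}$, where $\{a,b\}$ is a gap;
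\item[(ii)] $S_j$ is a non-adjacent pair, and those of $S_{j-1},S_{j+1}$ that are defined are singletons;
\item[(iii)] $j=k$ and $S_k=\{v\}$ with $v\notin X$.
\end{enumerate}
Event (i) rules out a walk of either kind, since such a walk uses an edge from $L_j$ to $L_{j+1}$. Event (iii) rules out a walk as in (b), and so does event (ii). Indeed, suppose such a walk visits $a$ and later $a'$, where $S_j=\{a,a'\}$. It visits the single vertex of $S_{j-1}$ before $a$, and that of $S_{j+1}$ after $a'$ (whenever these sets are defined). Between $a$ and $a'$ it therefore cannot rise above $L_j$. Nor can it descend, since it would have to return through $L_{j-1}$. So $aa'$ is an edge, a contradiction.

For each $j$, the probability that one of these events occurs is at least $c$ times the total weight of the corresponding flaws. The events are independent for values of $j$ in one residue class modulo $3$. Choosing the best class gives $p\le e^{-c\Delta_0}$ in case (b). In case (a), using (i) alone gives the same bound with the total weight of the gaps in place of $\Delta_0$. Both statements now follow from \eqref{eq:Zp}.
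\end{proof}

Call $v\in L_j$ \emph{typical} if $w(L_{j+1}\setminus N^+(v))\le0.1$ and $w(L_{j-1}\setminus N^-(v))\le0.1$. Let $B_j$ be the set of typical vertices of $L_j$. Then
\begin{equation}\label{eq:atypical}
w(L_j\setminus B_j)\le10(\eps_{j-1}+\eps_j).
\end{equation}
Inside a range of indices where all $\eps_j\le10^{-3}$, we have $w(B_j)\ge\ln q(L_j)-0.02\ge0.6$, and therefore
\begin{equation}\label{eq:common}
w\big(N^+(a)\cap N^-(b)\cap B_{j+1}\big)\ge0.4\qquad\text{for all }a\in B_j,\ b\in B_{j+2}.
\end{equation}
In such a range it follows that, for $t\ge2$, there is a walk of length $t$ from any vertex of $B_j$ to any vertex of $B_{j+t}$. These observations apply to any sequence of disjoint sets, including a cyclic one.

\section{The exact bound when the girth is large}\label{sec:exact}

\begin{theorem}\label{thm:weightedexact}
There is $g_0$ such that if $dgirth(D)\ge g\ge g_0$ and $w$ is heavy, then $q(V)\ge2^g$. In case of equality, the vertices of positive weight induce a transitive blow-up of $C_g$ in which every block $L$ has $q(L)=2$.
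\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:spectral} based on Theorem~\ref{thm:weightedexact}]
For Theorem~\ref{thm:exact} take $w_v=1/\deg^+(v)$. In a transitive blow-up with block sizes $n_1,\dots,n_g$, the $j$th block has $q=(n_j+n_{j+1})/n_{j+1}$. These values all equal $2$ exactly when the sizes are equal.

For Theorem~\ref{thm:spectral} apply Theorems~\ref{thm:weighted} and~\ref{thm:weightedexact} with $w_v=1/\rho(D)$. Equality again forces equal block sizes. Conversely, in $C_g[T_k]$ assign the value $2^{t/k}$ to each vertex having $t$ out-neighbors in its own block. This is a positive eigenvector with eigenvalue $(2^{1/k}-1)^{-1}$.
\end{proof}

The plan for proving Theorem~\ref{thm:weightedexact} is as follows. We start with a layering $\cL(r)$ whose error $\delta$ is smallest, and cut $D$ at a place where the error is $O(\delta/g)$. Counting walks from one side of the cut around to the other produces $g$ layers instead of $g-1$, with total error $O(\delta/g)$. The minimality of $\delta$ then forces $\delta=0$.

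\begin{proof}[Proof of Theorem~\ref{thm:weightedexact}]
Let $g$ be large, and suppose that some heavy weighting has $q(V)\le2^g$. By compactness there is a heavy $w$ minimizing $q(V)$. It suffices to show that every such minimizer has the stated structure, since then $q(V)=2^g$. Delete the vertices of weight $0$. The spectral radius of $A_w$ is attained on a strong component. So, by minimality, $D$ is now strongly connected and this spectral radius is $1$. There are thus positive vectors $x,y$ with
\begin{equation}\label{eq:eigen}
x_u=\sum_{v\in N^+(u)}w_vx_v,\qquad y_v=\sum_{u\in N^-(v)}w_uy_u .
\end{equation}
Here $x$ and $(w_vy_v)_v$ are right and left eigenvectors of $A_w$. The eigenvalue $1$ is simple, and its derivative with respect to $w_v$ is $x_vy_v/\sum_uw_ux_uy_u$. By Lagrange multipliers we may scale $y$ so that $x_vy_v=1/(1+w_v)$ for all $v$.

For a vertex $r$, let $\delta(r):=\sum_{j=2}^{g-3}\eps_j$, computed for the layering $\cL(r)$. The proof of Theorem~\ref{thm:weighted} gave a vertex $u$ with $Z(u)\ge1$. Applying Lemma~\ref{lem:stab}(a) to $\cL(u)$, we obtain $\delta(u)\le C$ and $w_v\le30$ for all $v$. Consequently
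\begin{equation}\label{eq:basic}
w(V)\le Cg,\qquad 1/31\le x_vy_v\le1\quad\text{for all }v.
\end{equation}
Fix $r$ minimizing $\delta(r)$, and put $\delta:=\delta(r)\le C$. From now on $L_j$, $B_j$ and $\eps_j$ refer to $\cL(r)$.

\begin{claim}\label{cl:global}
For all vertices $u,v$ we have $x_uy_v\le Cg^22^g$.
\end{claim}

\begin{proof}
Let $t$ be the least number with $q(\{v:x_v\le t\})\ge q(V)^{1/2}$. Then the sets $U=\{v:x_v>t\}$ and $U'=\{v:x_v<t\}$ satisfy $q(U),q(U')\le2^{g/2}$.

Suppose $U\neq\emptyset$, and compute $\xi$ and $Z$ in $D[U]$. We have $\xi\le2^{g/2}$, and $Z\le1/2$ by Claim~\ref{cl:count}. Let $u\in U$ maximize $x_u/\xi(u)$, with maximum $\theta$. By \eqref{eq:eigen} and Claim~\ref{cl:identity},
\[\theta\xi(u)=x_u\le t\,w(V)+\theta\big(\xi(u)-\tfrac12\big),\]
so $\theta\le2t\,w(V)$. Hence $x\le Cg2^{g/2}t$ on all of $V$, which is also true if $U=\emptyset$. Outside $U'$ we have $y\le1/t$. The same argument, applied to $y$ and $U'$ with the edges reversed, gives $y\le Cg2^{g/2}/t$.
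\end{proof}

Only boundedly many $j\in[2,g-3]$ have $\eps_j>10^{-3}$. So there is an interval $I\subseteq[0.495g,0.505g]$ of at least $cg$ integers such that $\eps_j\le10^{-3}$ for all $j$ within distance $5$ of $I$.

\begin{claim}\label{cl:cut}
There is $i\in I$ for which $\eta:=\eps_{i-2}+\dots+\eps_{i+2}\le C\delta/g$, and
\[c\le y_ax_b\le C\qquad\text{for all }a,b\in B_i\cup B_{i+1}.\]
\end{claim}

\begin{proof}
All indices in this proof are within distance $3$ of $I$. Let $a\in B_j$ and $b\in B_{j+2}$, and let $M$ be the set in \eqref{eq:common}. By \eqref{eq:eigen}, the Cauchy--Schwarz inequality and \eqref{eq:basic},
\[x_ay_b\ge\Big(\sum_{v\in M}w_v\sqrt{x_vy_v}\Big)^2\ge c,\]
so $x_b\le Cx_a$. The same bound holds for $b\in B_{j+3}$, because \eqref{eq:eigen} gives $x_a\ge0.5\min_{v\in B_{j+1}}x_v$.

Fix $z_j\in B_j$, and let $\omega_i:=\ln(x_{z_{i-2}}/x_{z_{i+3}})$. We have just seen that
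\[c\,x_{z_{i+3}}\le x_v\le C\,x_{z_{i-2}}\qquad\text{for all }v\in B_i\cup B_{i+1}.\]
In particular $\omega_i\ge-C$. The sum $\sum_{i\in I}\omega_i$ telescopes to five differences of values of $\ln x$. Each is at most $Cg$, by Claim~\ref{cl:global} and \eqref{eq:basic}. Hence more than half of the indices $i\in I$ have $\omega_i\le C$, and by \eqref{eq:basic} these satisfy the second assertion. By averaging, more than half of the indices satisfy the first.
\end{proof}

Fix such an $i$. Let $E_0$ be the set of edges from $B_i$ to $B_{i+1}$, and let $E_1$ be the set of edges from $B_{i+1}$ to $B_i$. Put
\[W:=\bigcup_{j=i-1}^{i+2}(L_j\setminus B_j),\qquad D':=D-W-E_0-E_1 .\]
By \eqref{eq:atypical}, $w(W)\le20\eta$. Define a layering $\cL'=(L'_1,\dots,L'_g)$ of $D'$ as follows. For $j<g$, the layer $L'_j$ consists of the vertices at distance $j-1$ from $B_{i+1}$ in $D'$. The layer $L'_g$ consists of the remaining vertices of $D'$. Thus $L'_1=B_{i+1}$.

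\begin{claim}\label{cl:far}
$B_i\subseteq L'_g$.
\end{claim}

\begin{proof}
Consider a path in $D'$ from $b\in B_{i+1}$ to $a\in B_i$. If it avoided $L_{i-1}$ and $L_{i+2}$, it would stay in $B_i\cup B_{i+1}$ and use an edge of $E_1$. So it contains a vertex $v\in B_{i-1}\cup B_{i+2}$. If $v\in B_{i+2}$, then by \eqref{eq:common} $D$ has a path of length $2$ from $a$ to $v$. The part of our path from $v$ to $a$ therefore has length at least $g-2$. If $v\in B_{i-1}$, the same holds for the part from $b$ to $v$. In both cases the whole path has length at least $g-1$.
\end{proof}

Flaws, $\Delta_0$ and $\Delta$ will refer to the digraph $D'$, the layering $\cL'$ and the set $X=B_i$. For a walk $P=v_1\dots v_m$ in $D$ define
\[\mu(P):=y_{v_1}w^Px_{v_m}.\]
Call a walk in $D'$ \emph{minimal} if it is not acyclic in $D'$, but all its proper consecutive subwalks are. A minimal walk is a cycle of $D'$ with a chosen first vertex, and it is determined by that vertex and its vertex set.

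\begin{claim}\label{cl:minimal}
The sum of $\mu(R)$ over all minimal walks $R$ is at most $0.9^g\Delta_0$.
\end{claim}

\begin{proof}
We first show that every cycle of $D'$ contains a flaw. Suppose some cycle does not. If it lies in one layer of $\cL'$, its vertices are pairwise adjacent, so they span a cycle of length at most $3$, which is impossible. Otherwise it has an edge $zz'$ with $z\in L'_j$, $z'\in L'_{j'}$ and $j'<j$, and it meets all the layers in between. Since it contains no gap, choosing one of its vertices from each of these layers gives a cycle of length $j-j'+1$. Hence $j=g$ and $j'=1$. As $\{z\}$ is not a flaw, $z\in B_i$. Then $zz'\in E_0$, a contradiction.

Next, $D'$ has no edge from $V_1:=\bigcup_{j\le i}L_j$ to $V_2:=\bigcup_{j>i}L_j$. So each cycle of $D'$ lies in $V_1$ or in $V_2$. The Cauchy--Schwarz inequality gives
\[\sum_{j=2}^{g-3}|\log_2q(L_j)-1|\le\sum_{j=2}^{g-3}|q(L_j)-2|\le C\sqrt g .\]
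Together with $q(V)\le2^g$ and $i\in I$, this yields $q(V_1),q(V_2)\le2^{0.51g}$.

Fix $s\in\{1,2\}$, a flaw $F$ and a vertex $u$. Consider the minimal walks $R$ in $V_s$ that start at $u$ and contain $F$. The set $V(R)\setminus(F\cup\{u\})$ meets every layer of $\cL(u)$ that is disjoint from $F$, and there are at least $g-3$ such layers. Since $t-1\le\frac{27}{256}t^4$ for all $t$, these walks have total weight at most
\[w^{F\cup\{u\}}\Big(\frac{27}{256}\Big)^{g-3}q(V_s)^4 .\]
Sum over $s$, $F$ and $u$, and use \eqref{eq:basic} and Claim~\ref{cl:global}. We obtain
\[\sum_R\mu(R)\le Cg^3\Big(\frac{27}{256}\cdot2^{3.04}\Big)^g\Delta_0 .\]
The base of the exponential is less than $0.87$, so the claim holds for large $g$.
\end{proof}

\begin{claim}\label{cl:Delta}
$\Delta\le C\eta$.
\end{claim}

\begin{proof}
Consider the Markov chain on $V$ that moves along an edge $uv$ with probability $w_vx_v/x_u$. By \eqref{eq:eigen} it has stationary measure $\mu(v)=w_vx_vy_v$. Thus $\mu(P)$ is proportional to the probability that the two-sided stationary chain follows $P$ from time $0$.

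An \emph{excursion} is a walk $aPb$ whose first and last edges are in $E_0$, and which has no other edge in $E_0$. So $P$ goes from $B_{i+1}$ to $B_i$. The chain is irreducible, and hence the $\mu$-values of all excursions sum to $\mu(E_0):=\sum_{e\in E_0}\mu(e)$.

For any walk $R$, the excursions in which $P$ contains $R$ as a consecutive subwalk have $\mu$-values summing to at most $\mu(R)$. To see this, shift time in each of them so that the first occurrence of $R$ in $P$ begins at time $0$. The resulting events are disjoint, since a trajectory has only one excursion whose part $P$ covers time $0$. Each of them implies that the chain follows $R$ from time $0$.

Let $\Sigma:=\sum_{a\in B_i,\,b\in B_{i+1}}y_aw_aw_bx_b$. If $ba\in E_1$, then $\{a,b\}$ is a gap of $\cL(r)$ at $i$, because $D$ has no digons. So Claim~\ref{cl:cut} and \eqref{eq:basic} give
\[\Sigma\ge c,\qquad\mu(E_0)\ge\Sigma-C\eta,\qquad\sum_{e\in E_1}\mu(e)+\sum_{v\in W}\mu(v)\le C\eta .\]
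Let $Z$ be the total weight of the acyclic walks of $D'$ from $B_{i+1}$ to $B_i$. The excursions in which $P$ is such a walk contribute at most $\Sigma Z$ to $\mu(E_0)$. In every other excursion, $P$ contains a vertex of $W$, an edge of $E_1$ or a minimal walk. By Claim~\ref{cl:minimal} we conclude that
\begin{equation}\label{eq:Zlower}
Z\ge1-C\eta-C\cdot0.9^g\Delta_0 .
\end{equation}

Now $\eta\le C/g$ and $\Delta_0\le w(V)+w(V)^2\le Cg^2$, so $Z\ge1-C/g$. Lemma~\ref{lem:stab}(b) therefore applies to $\cL'$ and gives $Z\le e^{-c\Delta}$. In particular $\Delta\le C/g$, so $Z\le1-c\Delta$. Comparing this with \eqref{eq:Zlower} proves the claim for large $g$.
\end{proof}

Regard $L'_1,\dots,L'_g$ as a cyclic sequence of disjoint subsets of $V$, with indices taken modulo $g$. Define $\eps'_j$ and the typical sets $B'_j$ for this sequence, using the edges of $D$. By Claim~\ref{cl:Delta},
\begin{equation}\label{eq:cyclic}
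\sum_{j=1}^g\eps'_j\le\Delta+\eps_i+w(L'_g\setminus B_i)\,w(B_{i+1})\le C\eta .
\end{equation}
In particular every $\eps'_j$ is at most $10^{-3}$. So \eqref{eq:atypical} and \eqref{eq:common} hold all around the cycle, and $w(L'_j)\le3$ for all $j$.

\begin{claim}\label{cl:reroot}
Some vertex $r'$ has $\delta(r')\le C\eta$.
\end{claim}

\begin{proof}
For $r'\in B'_g$, let $N$ be the set of vertices of $L'_{g-1}\cup L'_g\cup L'_1$, other than $r'$, that are not adjacent to $r'$ in $D$. Average over $r'\in B'_g$ with the weights $w_{r'}$. By Claim~\ref{cl:Delta} and \eqref{eq:cyclic}, some $r'$ has $w(N)\le C\eta$. The set
\[Y:=N\cup W\cup\bigcup_j(L'_j\setminus B'_j)\]
then has $w(Y)\le C\eta$.

Write $\cL(r')=(M_1,\dots,M_{g-1})$, and let $v\in B'_j$ with $2\le j\le g-2$. There is a walk of length $j$ from $r'$ to $v$, and one of length $g-j$ from $v$ to $r'$. By the girth assumption, $v\in M_j$. Every other vertex outside $Y$ is equal or adjacent to $r'$, and so lies in $M_1\cup M_{g-1}$. Hence, for $2\le j\le g-2$, the symmetric difference $Y_j$ of $M_j$ and $L'_j$ is contained in $Y$. Each vertex lies in at most two of the sets $Y_j$.

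All the sets $M_j$, $L'_j$ involved have bounded weight, so $|q(M_j)-q(L'_j)|\le Cw(Y_j)$. The $j$th term of $\delta(r')$ is therefore at most $2\eps'_j+Cw(Y_j)+Cw(Y_{j+1})$. Summing over $j$ and using \eqref{eq:cyclic} proves the claim.
\end{proof}

By the choice of $r$ and by Claims~\ref{cl:reroot} and~\ref{cl:cut},
\[\delta\le\delta(r')\le C\eta\le C\delta/g .\]
For large $g$ this forces $\delta=0$. Hence $\eta=0$, $\Delta=0$, and $\eps'_j=0$ for all $j$. Since all weights are positive, $W$ is empty, and $L'_1,\dots,L'_g$ partition $V$. Each $L'_j$ has $q(L'_j)=2$, its vertices are pairwise adjacent, and it sends all possible edges to $L'_{j+1}$. As $D$ has no digons or directed triangles, each $L'_j$ is a transitive tournament. Any further edge would close a cycle shorter than $g$. So $D$ is a transitive blow-up of $C_g$ of the required kind.
\end{proof}

\end{document}
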